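\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\gse}[2]{\iota_{#1,#2}}
\newcommand{\abc}{a\otimes b\otimes c}
\newcommand{\bac}{b\otimes a\otimes c}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the characterization of quantum vertex algebras]{A short proof of the characterization theorem for quantum vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
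De Sole, Gardini and Kac showed that five systems of axioms for a quantum vertex algebra are equivalent. We give a short, self-contained proof. Each axiom is read off from two formal distributions, both annihilated by $z-w-x$, and the theorem follows by inspecting their terms of lowest degree. The same argument yields a sixth equivalent system, consisting of the quantum $n$-product identities and the quantum skewsymmetry.
\end{abstract}

\maketitle

\pagestyle{plain}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}

Let $\mb K$ be a field of characteristic $0$ and let $V$ be a topologically free $\mb K[[h]]$-module. The quantum vertex algebras of Etingof and Kazhdan \cite{EK} are built from a product $Y(z)$ on $V$, with vacuum vector $\vac$ and translation operator $T$, and from a braiding $\mc S(z)=1+O(h)$. Following De Sole, Gardini and Kac \cite{DGK}, we call these data a \emph{braided state-field correspondence} (see Definition \ref{def:bsfc}), and we impose on $\mc S$ no shift, unitarity or Yang--Baxter condition.

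There are six relations that one may ask of such data. In stating them, $a,b,c$ are arbitrary elements of $V$, $\delta(z,w)=\sum_{k\in\mb Z}z^{-k-1}w^k$, and $\gse zw$ is the expansion in non-negative powers of $w$. We always expand $\mc S(z-w)$ by $\gse zw$ and $\mc S(w-z)$ by $\gse wz$.

The \emph{$\mc S$-locality} requires that, for all $a,b$ and $M\geq0$, there be an $N\geq0$, independent of $c$, with
\begin{equation}\label{eq:loc}
\begin{split}
&(z-w)^N\,Y(z)(1\otimes Y(w))\,\mc S^{12}(z-w)(\abc)\\
&\qquad\equiv(z-w)^N\,Y(w)(1\otimes Y(z))(\bac)\mod h^M .
\end{split}
\end{equation}
The \emph{associativity relation} requires that, for all $a,b,c$ and $M\geq0$, there be an $N\geq0$ with
\begin{equation}\label{eq:ass}
\begin{split}
&(x+w)^N\,\gse xw Y(x+w)(1\otimes Y(w))(\abc)\\
&\qquad\equiv(x+w)^N\,Y(w)(Y(x)\otimes1)(\abc)\mod h^M .
\end{split}
\end{equation}
When both hold, $V$ is called a \emph{quantum vertex algebra}. The other four relations are exact identities. They are the \emph{quantum skewsymmetry}
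\begin{equation}\label{eq:skew}
Y(x)\mc S(x)(a\otimes b)=Y^{op}(x)(a\otimes b):=e^{xT}Y(-x)(b\otimes a)\,,
\end{equation}
the \emph{$\mc S$-Jacobi identity}
\begin{equation}\label{eq:jac}
\begin{split}
&\gse zw\delta(x,z-w)\,Y(z)(1\otimes Y(w))(\abc)\\
&-\gse wz\delta(x,z-w)\,Y(w)(1\otimes Y(z))\,\mc S^{12}(w-z)(\bac)\\
&\qquad=\gse zx\delta(w,z-x)\,Y(w)(Y(x)\otimes1)(\abc)\,,
\end{split}
\end{equation}
the \emph{quantum Borcherds identity} ($n\in\mb Z$)
\begin{equation}\label{eq:bor}
\begin{split}
&\gse zw(z-w)^n\,Y(z)(1\otimes Y(w))\,\mc S^{12}(z-w)(\abc)\\
&-\gse wz(z-w)^n\,Y(w)(1\otimes Y(z))(\bac)\\
&\qquad=\sum_{j\geq0}Y(w)\big(a^{\mc S}_{(n+j)}b\otimes c\big)\frac{\partial_w^j\delta(z,w)}{j!}\,,
\end{split}
\end{equation}
where $a^{\mc S}_{(n)}b=\Res_x x^nY(x)\mc S(x)(a\otimes b)$, and the \emph{quantum $n$-product identities} ($n\in\mb Z$)
\begin{equation}\label{eq:npr}
\big(Y(w)^{\mc S}_{(n)}Y(w)\big)(\abc)=Y(w)\big(a^{\mc S}_{(n)}b\otimes c\big)\,.
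\end{equation}
The left-hand side of \eqref{eq:npr} is, by definition, the residue in $z$ of the left-hand side of \eqref{eq:bor}.

\begin{theorem}\label{thm:main}
For a braided state-field correspondence $(V,\vac,Y,\mc S)$, the following are equivalent:
\begin{enumerate}[(i)]
\item the $\mc S$-locality \eqref{eq:loc} and the associativity relation \eqref{eq:ass};
\item the $\mc S$-Jacobi identity \eqref{eq:jac};
\item the associativity relation \eqref{eq:ass} and the quantum skewsymmetry \eqref{eq:skew};
\item the quantum Borcherds identity \eqref{eq:bor};
\item the quantum $n$-product identities \eqref{eq:npr} and the $\mc S$-locality \eqref{eq:loc};
\item the quantum $n$-product identities \eqref{eq:npr} and the quantum skewsymmetry \eqref{eq:skew}.
\end{enumerate}
\end{theorem}

The equivalence of (i)--(v) is the main theorem of \cite{DGK} (Theorems 1.3 and 5.13 there). Condition (vi) is not listed in \cite{DGK}; it is the exact quantum counterpart of the classical condition \cite[Thm.1.1(v)]{DGK}.

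The proof in \cite{DGK} joins the conditions in pairs, by different methods. It uses the decomposition theorem for local distributions, an $h$-adic version of Li's lemma \cite[Lem.2.1]{L03}, and a long computation with $Y$ and $Y^{op}$ based on \cite{BK}. The equivalence of (i), (ii) and (iii) is originally due to Li. He derived the Jacobi form from his lemma, and he compared $\mc S$-locality with skewsymmetry in \cite[Cor.5.3]{L05} and \cite[Prop.2.19]{L10}.

The purpose of this paper is to obtain all the implications from one argument. Let $J$ be the difference of the two sides of \eqref{eq:jac}, and let $B$ be the generating series in $x$ of the differences of the two sides of \eqref{eq:bor}. Call a distribution \emph{truncated} in a variable if, modulo each $h^M$, it has finitely many negative powers of that variable. Let a bar denote the involution $a\leftrightarrow b$, $(x,z,w)\mapsto(-x,w,z)$. By inspection, the six relations read as follows (Proposition \ref{prop:dict}):
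\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
$\mc S$-Jacobi identity & $J=0$\\
quantum Borcherds identity & $B=0$\\
quantum $n$-product identities & $\Res_zB=0$\\
quantum skewsymmetry & $\overline J=B$\\
$\mc S$-locality & $J$ (or $B$) is truncated in $x$, uniformly in $c$\\
associativity & $J$ (or $B$) is truncated in $z$
\end{tabular}
\smallskip
\end{center}
Both $J$ and $B$ are annihilated by $z-w-x$. A distribution with this property which is truncated in two variables must vanish, because it cannot have a term of lowest degree (Lemma \ref{lem:vanish}). This gives the theorem. None of the auxiliary results mentioned above is needed. Nor do we need the three-term identity for $\delta$-functions, or the usual argument, from \cite[Lem.1.2]{EK}, that derives skewsymmetry from locality on the vacuum.

Several ideas come from the theory of ordinary vertex algebras. In terms of coefficients, annihilation by $z-w-x$ is the recursion for the Borcherds identity used by Matsuo and Nagatomo \cite{MN} and by Rosellen \cite[Sec.4.1]{Ros}. Lemma \ref{lem:vanish} is a form of their principle that locality and duality determine the whole identity. Robinson \cite[Prop.3.3]{Rob} extended Li's lemma by showing that any two of three weak identities imply the Jacobi identity, and he obtained these three identities from truncation in the three variables. The bar involution is part of the $S_3$-symmetry of \cite[Sec.2.7]{FHL}. Applying associativity to both $(a,b,c)$ and $(b,a,c)$, which is what our proof of (iii)$\Rightarrow$(ii) amounts to, is Li's idea \cite[Prop.2.6]{L95}; the passage from the $n$-product identities to associativity appears in \cite[Prop.2.2]{L95}. Our contribution is to treat the two defects $J$ and $B$ together, so that every quantum axiom becomes a line of the table above.

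In Section \ref{sec:2} we collect the definitions and the rules of formal calculus that we use. Section \ref{sec:3} contains the proof of Theorem \ref{thm:main}. It relies on no result from the papers cited.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formal distributions and braided state-field correspondences}\label{sec:2}

\subsection{Calculus of formal distributions}

Let $U$ be a vector space over $\mb K$. For $u(z)\in U[[z,z^{-1}]]$ we have Taylor's formula $\gse zw u(z+w)=e^{w\partial_z}u(z)$ and the rule $\delta(z,w)u(z)=\delta(z,w)u(w)$. Since $\delta(z,w)=\delta(w,z)$ is annihilated by $\partial_z+\partial_w$, we get
\begin{equation}\label{eq:delta}
\gse zx\delta(w,z-x)=e^{-x\partial_z}\delta(z,w)=e^{x\partial_w}\delta(z,w)=\sum_{n\in\mb Z}z^{-n-1}\gse wx(w+x)^n\,.
\end{equation}
The following substitution rules are standard.

\begin{lemma}\label{lem:subst}
Let $A(z,w)\in U((z))((w))$. Then
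\begin{equation}\label{eq:subst}
\gse zw\delta(x,z-w)A(z,w)=\sum_{n\in\mb Z}z^{-n-1}\gse xw\big((x+w)^nA(x+w,w)\big)\,.
\end{equation}
For $f\in\mb K((z))$, multiplying $A$ by $\gse zw f(z-w)$ multiplies \eqref{eq:subst} by $f(x)$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta} with $x$ and $w$ interchanged, the left-hand side is
$$
e^{w\partial_x}\big(\delta(z,x)A(z,w)\big)=e^{w\partial_x}\big(\delta(z,x)A(x,w)\big)=\sum_{n\in\mb Z}z^{-n-1}e^{w\partial_x}\big(x^nA(x,w)\big)\,.
$$
This is \eqref{eq:subst}. The second assertion holds because $e^{w\partial_x}$ is multiplicative and sends $\gse xw f(x-w)=e^{-w\partial_x}f(x)$ to $f(x)$.
\end{proof}

\subsection{Braided state-field correspondences}

Write $V=W[[h]]$, where $W$ is a vector space over $\mb K$, and put $V\widehat\otimes V=(W\otimes W)[[h]]$ and $V_h((z))=W((z))[[h]]$. Thus $V_h((z))$ consists of the elements of $V[[z,z^{-1}]]$ which are Laurent series modulo every $h^M$.

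\begin{definition}[{\cite[Sec.3]{DGK}}]\label{def:bsfc}
A \emph{braided state-field correspondence} on $V$ consists of a non-zero vector $\vac\in V$ and $\mb K[[h]]$-linear maps $T:V\to V$,
$$
Y(z):V\widehat\otimes V\to V_h((z))\,,\qquad
\mc S(z):V\widehat\otimes V\to\big(W\otimes W\otimes\mb K((z))\big)[[h]]\,,
$$
such that $T\vac=0$, $\mc S=1+O(h)$, and, for all $a\in V$,
\begin{gather}
Y(z)(\vac\otimes a)=a\,,\qquad Y(z)(a\otimes\vac)\in a+zV[[z]]\,,\label{eq:vac}\\
\partial_zY(z)=TY(z)-Y(z)(1\otimes T)=Y(z)(T\otimes1)\,.\label{eq:trans}
\end{gather}
\end{definition}

The operator $T$ is determined by $Y$ and $\vac$. By \eqref{eq:trans} and Taylor's formula,
\begin{equation}\label{eq:taylor}
\gse wx Y(w+x)=Y(w)(e^{xT}\otimes1)\,.
\end{equation}
We write $\mc S^{12}$ for $\mc S$ acting on the first two of three tensor factors.

Modulo $h^M$, the element $\mc S(z)(a\otimes b)$ is a finite sum $\sum_if_i(z)\,a_i\otimes b_i$ with $f_i\in\mb K((z))$ and $a_i,b_i\in V$. Hence all the expressions in \eqref{eq:loc}--\eqref{eq:npr} are defined modulo $h^M$, compatibly for all $M$. We apply the rules of the previous subsection to them by taking $U=V/h^MV$ and letting $M\to\infty$.

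%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations of quantum vertex algebras}\label{sec:3}

Throughout this section $(V,\vac,Y,\mc S)$ is a braided state-field correspondence.

\subsection{Admissible maps and the vanishing lemma}

Let $R=\mb K((x))[[h]]$ and consider the $R$-modules
$$
E=\big(W^{\otimes3}\otimes\mb K((x))\big)[[h]]\,,\qquad
D=V_h((x))[[z^{\pm1},w^{\pm1}]]\,.
$$
Modulo $h^M$, every element of $E$ is a finite $\mb K((x))$-linear combination of tensors $\abc$ with $a,b,c\in V$. A $\mb K[[h]]$-trilinear map $V\times V\times V\to D$ extends uniquely to an $R$-linear map $E\to D$, so we define such maps by their values on these tensors. The braiding gives an $R$-linear endomorphism $\mc S=\mc S^{12}(x)$ of $E$. It is invertible, with inverse $\sum_{k\geq0}(1-\mc S)^k$.

\begin{definition}
An $R$-linear map $F:E\to D$ is \emph{admissible} if $(z-w-x)F=0$. It is \emph{truncated} in $t\in\{x,z,w\}$ if, for all $a,b,c\in V$ and $M\geq0$, there is an $N\geq0$ such that
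$$
\Res_t t^nF(\abc)\equiv0\mod h^M\qquad\text{for all }n\geq N\,.
$$
It is \emph{uniformly} truncated in $t$ if $N$ can be chosen independent of $c$.
\end{definition}

If $F$ is admissible, so are the composition $F\mc S$ and the map $\overline F$ given by
$$
\overline F(\abc)(x,z,w)=F(\bac)(-x,w,z)\,.
$$
The bar is an additive involution. It interchanges truncation in $z$ and in $w$, and it preserves uniform truncation in $x$. Moreover, for $t=z$ or $t=w$,
\begin{equation}\label{eq:twist}
F\text{ is truncated in }t\iff F\mc S\text{ is truncated in }t\,.
\end{equation}
Indeed, modulo $h^M$ each $F\mc S(\abc)$ is a finite $\mb K((x))$-linear combination of elements $F(a_i\otimes b_i\otimes c)$, and the coefficients involve neither $z$ nor $w$. For the converse, apply the same remark to $F=(F\mc S)\mc S^{-1}$.

\begin{lemma}\label{lem:vanish}
An admissible map which is truncated in two of the three variables is zero.
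\end{lemma}
\begin{proof}
Let $F$ be admissible and truncated in $s$ and $t$, and let $u$ be the third variable. Suppose that $\Phi=F(\abc)\bmod h^M$ is non-zero for some $a,b,c,M$. Grade $\Phi$ by total degree in $s$ and $t$. It has a non-zero component $\Phi_d$ of lowest degree $d$. Admissibility says that $u\Phi=(\pm s\pm t)\Phi$. In degree $d$ this reads $u\Phi_d=0$, a contradiction.
\end{proof}

\subsection{The Jacobi and Borcherds defects}

Define
\begin{align*}
P(\abc)&=\gse zw\delta(x,z-w)\,Y(z)(1\otimes Y(w))(\abc)\,,\\
Q(\abc)&=\gse zx\delta(w,z-x)\,Y(w)(Y(x)\otimes1)(\abc)\,.
\end{align*}
By \eqref{eq:subst} and \eqref{eq:delta}, for $n\in\mb Z$,
\begin{equation}\label{eq:PQ}
\begin{split}
\Res_zz^nP(\abc)&=\gse xw\big((x+w)^n\,Y(x+w)(1\otimes Y(w))(\abc)\big)\,,\\
\Res_zz^nQ(\abc)&=\gse wx(w+x)^n\,Y(w)(Y(x)\otimes1)(\abc)\,.
\end{split}
\end{equation}
These formulas show that $P$ and $Q$ take values in $D$, and that multiplication by $z$ acts on them as multiplication by $x+w$. So they are admissible, and so are the two \emph{defects}
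\begin{equation}\label{eq:JB}
J=P+\overline{P\mc S}-Q\,,\qquad B=P\mc S+\overline P-Q\mc S\,.
\end{equation}
Their remaining terms, together with $\overline Q$, take the following values on $\abc$:
\begin{equation}\label{eq:terms}
\begin{aligned}
P\mc S&:&&\gse zw\delta(x,z-w)\,Y(z)(1\otimes Y(w))\,\mc S^{12}(z-w)(\abc)\,,\\
\overline P&:&-&\gse wz\delta(x,z-w)\,Y(w)(1\otimes Y(z))(\bac)\,,\\
\overline{P\mc S}&:&-&\gse wz\delta(x,z-w)\,Y(w)(1\otimes Y(z))\,\mc S^{12}(w-z)(\bac)\,,\\
Q\mc S&:&&\gse zx\delta(w,z-x)\,Y(w)(Y(x)\mc S(x)\otimes1)(\abc)\,,\\
\overline Q&:&&\gse zx\delta(w,z-x)\,Y(w)(Y^{op}(x)\otimes1)(\abc)\,.
\end{aligned}
\end{equation}
The first line follows from Lemma \ref{lem:subst}, and the next two then follow from $\delta(-x,-y)=-\delta(x,y)$. The fourth is immediate. For the last, \eqref{eq:delta} shows that $\gse zx\delta(w,z-x)$ is invariant under $(x,z,w)\mapsto(-x,w,z)$. Hence
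$$
\overline Q(\abc)=\gse zx\delta(w,z-x)\,Y(z)(Y(-x)\otimes1)(\bac)\,.
$$
By \eqref{eq:subst} with $x$ and $w$ interchanged, we may replace $Y(z)$ here by $\gse wxY(w+x)$, which is $Y(w)(e^{xT}\otimes1)$ by \eqref{eq:taylor}.

\begin{proposition}\label{prop:dict}
\leavevmode
\begin{enumerate}[(a)]
\item The $\mc S$-Jacobi identity is equivalent to $J=0$.
\item The quantum Borcherds identity is equivalent to $B=0$.
\item The quantum $n$-product identities are equivalent to $\Res_zB=0$.
\item The quantum skewsymmetry is equivalent to $\overline J=B$.
\item The $\mc S$-locality is equivalent to the uniform truncation of $J$ in $x$, and also to that of $B$.
\item The associativity relation is equivalent to the truncation of $J$ in $z$, and also to that of $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:terms}, $J(\abc)$ is the difference of the two sides of \eqref{eq:jac}. This is (a). By \eqref{eq:terms} and the expression $e^{x\partial_w}\delta(z,w)$ in \eqref{eq:delta}, $\Res_xx^nB(\abc)$ is the difference of the two sides of \eqref{eq:bor}. This is (b), and taking $\Res_z$ gives (c).

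For (d), note that $\overline J-B=Q\mc S-\overline Q$, whose value on $\abc$ is
$$
\gse zx\delta(w,z-x)\,Y(w)\big((Y(x)\mc S(x)-Y^{op}(x))(a\otimes b)\otimes c\big)\,.
$$
This vanishes if \eqref{eq:skew} holds. Conversely, taking $\Res_z$, then $c=\vac$ and $w=0$, we recover $(Y(x)\mc S(x)-Y^{op}(x))(a\otimes b)$ by \eqref{eq:vac}.

For (e), observe that $\Res_xx^N(P\mc S+\overline P)(\abc)$ is the difference of the two sides of \eqref{eq:loc}, and that \eqref{eq:loc} persists when $N$ is increased. So the $\mc S$-locality says that $P\mc S+\overline P$ is uniformly truncated in $x$. The maps $\overline J$ and $B$ are obtained from it by subtracting $\overline Q$ and $Q\mc S$, which are uniformly truncated in $x$ by \eqref{eq:terms}.

For (f), observe that by \eqref{eq:PQ} $\Res_zz^N(P-Q)(\abc)$ is the difference of the two sides of \eqref{eq:ass}, and that \eqref{eq:ass} also persists when $N$ is increased. So associativity says that $P-Q$ is truncated in $z$, or equivalently, by \eqref{eq:twist}, that $(P-Q)\mc S$ is. The maps $J$ and $B$ are obtained from these two by adding $\overline{P\mc S}$ and $\overline P$. The added terms are truncated in $z$, since $P$, and hence $P\mc S$, is truncated in $w$.
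\end{proof}

\subsection{The characterization theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The letters (a)--(f) refer to Proposition \ref{prop:dict}.

Assume (i). By (e) and (f), both $J$ and $B$ are truncated in $x$ and in $z$. By Lemma \ref{lem:vanish}, $J=B=0$. Then (a)--(f) give all six relations, hence (ii)--(vi).

Conversely, (ii) says that $J=0$ and (iv) says that $B=0$. Either one implies (i), by (e) and (f).

Assume (iii). By (f) and (d), both $J$ and $\overline J=B$ are truncated in $z$. So $J$ is truncated in $z$ and in $w$. By Lemma \ref{lem:vanish}, $J=0$, which is (ii).

Finally, assume the quantum $n$-product identities. By admissibility and (c), $\Res_zz^nB=(x+w)^n\Res_zB=0$ for all $n\geq0$. So associativity holds, by (f). Thus (v) implies (i), and (vi) implies (iii).
\end{proof}

\begin{remark}
The proof uses only the second condition in \eqref{eq:vac}, the relation $\partial_zY(z)=Y(z)(T\otimes1)$, and the invertibility of $\mc S$.
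\end{remark}

\begin{remark}
The quantum $n$-product identities alone do not imply the conditions of Theorem \ref{thm:main}. Take $V=A[[h]]$, where $A$ is a non-commutative unital associative algebra, with $\vac=1$, $T=0$, $Y(z)(a\otimes b)=ab$ and $\mc S=1$. Both sides of \eqref{eq:npr} equal $\delta_{n,-1}\,abc$, while \eqref{eq:skew} fails.
\end{remark}

\end{document}
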